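\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathsf H}
\title{A Short Proof of the Bound $31/17$ for the\\Katz--Tao Sum--Difference Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Katz--Tao sum--difference exponent satisfies
\[
C_{3b}\le\frac{31}{17}=1.8235294\ldots,
\]
and that the same exponent is valid in every abelian group. The best earlier bound, $1.8263483\ldots$, is due to Farnamfar. It excludes $2$-torsion and rests on a computer-verified certificate of more than five hundred rows. Our proof estimates one sum of conditional entropies from both sides, on a configuration of eight pairs, and can be checked by hand. A second short argument gives an inequality with unequal weights on the two coordinates. Farnamfar's exponent is thereby improved, but the particular weighted inequality behind it is recovered in general only up to a factor $1.003$.
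\end{abstract}

\section{Introduction and main results}
A family of pairs with few first coordinates, few second coordinates and few sums cannot have too many differences. Bourgain~\cite{Bourgain} used this principle to bound the dimension of Kakeya sets, and the Katz--Tao sum--difference problem asks for its sharp form. We give an elementary argument that improves the known upper bounds.

Let $G$ be an abelian group and let $E\subseteq G^2$ be finite and nonempty. Denote by $\pi_x(E)$, $\pi_y(E)$, $\pi_+(E)$ and $\pi_-(E)$ the images of $E$ under the maps $x$, $y$, $x+y$ and $x-y$. One seeks exponents $C$ for which
\begin{equation}\label{eq:projection}
|\pi_-(E)|\le\max\{|\pi_x(E)|,|\pi_y(E)|,|\pi_+(E)|\}^C
\end{equation}
always holds. The smallest such $C$ for $G=\mathbb R$ is $C_{3b}$. Its history is as follows.
\begin{center}
\begin{tabular}{@{}llll@{}}\toprule
Side & Work & Year & Bound for $C_{3b}$\\\midrule
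Lower & Lemm; AlphaEvolve~\cite{Lemm,GGTW} & 2015/2025 & $1.77898\ldots$\\\midrule
Upper & Bourgain~\cite{Bourgain} & 1999 & $25/13=1.9230769\ldots$\\
Upper & Katz--Tao~\cite{KT} & 1999 & $11/6=1.8333333\ldots$\\
Upper & Tomar (as reported in~\cite{F}) & 2026 & $1.8272962\ldots$\\
Upper & Farnamfar~\cite{F} & 2026 & $1.8263483\ldots$\\
\textbf{Upper} & \textbf{Theorem~\ref{thm:main}} & \textbf{2026} & $\boldsymbol{31/17=1.8235294\ldots}$\\\bottomrule
\end{tabular}
\end{center}

The closest earlier work is~\cite{F}. Its main theorem gives \eqref{eq:projection} with $C_*=1.8263483\ldots$ in groups without $2$-torsion, by way of the entropy inequality
\begin{equation}\label{eq:F}
\HH(X-Y)\le a_*\HH(X)+b_*\HH(Y)+c_*\HH(X+Y).
\end{equation}
The weights are explicit rationals $a_*=0.70581\ldots$, $b_*=0.65006\ldots$, $c_*=0.47046\ldots$ with sum $C_*$. The certificate involves $42$ pairs, $519$ submodularity rows and a library of $72$ auxiliary inequalities. For arbitrary abelian groups the same paper obtains $1.8264161\ldots$. Its smallest certificate, which gives $152/83$, still has $103$ submodularity rows. We use none of these results.

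\paragraph{The method and its sources.}
We take two random pairs with the same sum and enlarge them to two $2\times2$ addition tables with the same entries. This is the \emph{octahedron} studied by Gowers and Long~\cite{GL} in partial Latin squares. Conditional copies are the device of Zhang and Yeung~\cite{ZY}; see~\cite{LN} for their use in additive combinatorics. Copying a pair over its sum is the starting point of Tao's entropic Balog--Szemer\'edi--Gowers lemma~\cite{Tao10}. Octahedra also occur inside the configurations of~\cite{F}, which are grown from two pairs with the same first coordinate. Lemmas~\ref{lem:pentagon} and~\ref{lem:parallelogram} are entropy variants of the counting step of Katz and Tao~\cite{KT}. We read the former as a bound on five-cycles, in the spirit of~\cite{CFSZ}.

The new step is to ask how much one cell of the octahedron reveals about the opposite cell. Submodularity says that it reveals little (Proposition~\ref{prop:lower}). The five-cycle bound says that it reveals much (Proposition~\ref{prop:upper}). The two estimates are incompatible for exponents above $31/17$.

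Throughout, random variables take finitely many values and $\HH$ is Shannon entropy.

\begin{theorem}[The exponent $31/17$]\label{thm:main}
For all random variables $X,Y$ with values in an abelian group,
\begin{equation}\label{eq:main}
17\HH(X-Y)\le11\HH(X)+11\HH(Y)+9\HH(X+Y).
\end{equation}
Hence \eqref{eq:projection} holds with $C=31/17$ in every abelian group, and $C_{3b}\le31/17<C_*$.
\end{theorem}

\begin{theorem}[Unequal weights]\label{thm:asym}
For all random variables $X,Y$ with values in an abelian group,
\begin{equation}\label{eq:asym}
12\HH(X-Y)\le9\HH(X)+8\HH(Y)+5\HH(X+Y).
\end{equation}
\end{theorem}

\paragraph{What is not recovered.}
Theorem~\ref{thm:main} improves every exponent of~\cite{F} and needs no torsion hypothesis. It does not imply \eqref{eq:F} with the specific weights $(a_*,b_*,c_*)$, because $9/17>c_*$. With Theorem~\ref{thm:asym} we obtain \eqref{eq:F} outside an intermediate range of $\HH(X+Y)$, and within a factor $1.003$ everywhere. We do not prove \eqref{eq:F} in full. Theorem~\ref{thm:asym} serves only this comparison and is not needed for Theorem~\ref{thm:main}.

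Sections~\ref{sec:entropy} and~\ref{sec:configuration} build the octahedron, and Section~\ref{sec:inequalities} proves the two theorems. Section~\ref{sec:consequences} passes to finite sets. Section~\ref{sec:comparison} makes the comparison with \eqref{eq:F} precise.

\section{Entropy and conditional copies}\label{sec:entropy}
We use the chain rule, subadditivity, and the facts that neither conditioning nor applying a function increases entropy. Submodularity is used in the following form: if $W$ is a function of $U$ and also a function of $U'$, then for every $K$,
\begin{equation}\label{eq:sub}
\HH(U\mid K)+\HH(U'\mid K)\ge\HH(U,U'\mid K)+\HH(W\mid K).
\end{equation}

\begin{lemma}[Gluing]\label{lem:glue}
Given laws for $(U,W)$ and $(U',W)$ that agree on $W$, there is a joint law of $(U,U',W)$ extending both, with
\[
\HH(U,U',W)=\HH(U,W)+\HH(U',W)-\HH(W).
\]
\end{lemma}
\begin{proof}
Sample $W$, and then sample $U$ and $U'$ independently from their conditional laws. The identity is the chain rule.
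\end{proof}
We call this \emph{gluing over $W$}. Gluing a tuple to itself produces a conditional copy.

\begin{definition}
A $G^2$-valued random pair is \emph{difference-injective} if it is determined by the difference of its two coordinates.
\end{definition}
This property depends only on the law of the pair, and it survives exchanging the coordinates. The next reduction is taken from Tao~\cite[Section~3.2]{Tao25} and also appears in~\cite{F}. We include its proof.

\begin{lemma}[Reduction to difference-injective pairs]\label{lem:selector}
Let $a,b,c\ge0$. If $\HH(X-Y)\le a\HH(X)+b\HH(Y)+c\HH(X+Y)$ holds for all difference-injective pairs in $G$, then it holds for all pairs in $G$.
\end{lemma}
\begin{proof}
Write $D=X-Y$. Let $\Phi$ be a random function, independent of $D$, whose value at each $d$ has the law of $(X,Y)$ given $D=d$. The pair $(X',Y')=\Phi(D)$ is distributed as $(X,Y)$ and has difference $D$. Conditionally on any value of $\Phi$, it is difference-injective. Averaging the hypothesis over $\Phi$ gives
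\[
\HH(D)=\HH(D\mid\Phi)\le a\HH(X'\mid\Phi)+b\HH(Y'\mid\Phi)+c\HH(X'+Y'\mid\Phi).
\]
Dropping the conditioning can only increase the right side.
\end{proof}

Until the end of Section~\ref{sec:inequalities}, $(X,Y)$ is a fixed difference-injective pair, and
\[
h=\HH(X,Y)=\HH(X-Y),\quad h_x=\HH(X),\quad h_y=\HH(Y),\quad h_s=\HH(X+Y),\quad m=h_x+h_y.
\]

\section{Configurations}\label{sec:configuration}
\subsection{Rectangles}
The following is the entropy form of the usual Cauchy--Schwarz count of four-cycles.

\begin{lemma}[Rectangle]\label{lem:rectangle}
For any triple $(p,q,t)$ there are random variables $p_0,p_1,q_0,q_1,t$ such that each $(p_i,q_j,t)$ has the law of $(p,q,t)$, the law of $(p_0,p_1,q_j,t)$ does not depend on $j$, and
\[
\HH(p_0,p_1,q_0,q_1,t)\ge4\HH(p,q,t)-2\HH(p,t)-2\HH(q,t)+\HH(t).
\]
\end{lemma}
\begin{proof}
Glue $(p,q,t)$ to itself over $(q,t)$ to obtain $(p_0,p_1,q_0,t)$. Glue this tuple to itself over $(p_0,p_1,t)$ to obtain $q_1$. The total entropy is
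\[
2\bigl(2\HH(p,q,t)-\HH(q,t)\bigr)-\HH(p_0,p_1,t),
\]
and $\HH(p_0,p_1,t)\le2\HH(p,t)-\HH(t)$ by \eqref{eq:sub}.
\end{proof}

\subsection{The octahedron}\label{sec:octahedron}
Glue $(X,Y)$ to itself over $X+Y$. This gives pairs $(x,y)$ and $(x',y')$ with $x+y=x'+y'$ and joint entropy
\[
V=2h-h_s.
\]
If $\HH(x-x')\ge\HH(x-y')$, put $(\bar x,\bar y)=(x',y')$. Otherwise put $(\bar x,\bar y)=(y',x')$. In both cases $(\bar x,\bar y)$ is difference-injective, has entropy $h$, and satisfies $\HH(\bar x)+\HH(\bar y)=m$. Define
\[
t=x-\bar x=\bar y-y,\qquad t^*=x-\bar y=\bar x-y.
\]
Then $\HH(x,y,t)=V$, and our choice ensures that
\begin{equation}\label{eq:choice}
\HH(t)\ge\HH(t^*).
\end{equation}

Apply Lemma~\ref{lem:rectangle} to $(x,y,t)$, and set $\bar x_i=x_i-t$ and $\bar y_j=y_j+t$. For all $i,j\in\{0,1\}$, the tuple $(x_i,y_j,\bar x_i,\bar y_j)$ has the law of $(x,y,\bar x,\bar y)$. We obtain two addition tables with the same entries:
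\[
\begin{array}{c|cc}
+&y_0&y_1\\\hline
x_0&s_{00}&s_{01}\\
x_1&s_{10}&s_{11}
\end{array}
\qquad\qquad
\begin{array}{c|cc}
+&\bar y_0&\bar y_1\\\hline
\bar x_0&s_{00}&s_{01}\\
\bar x_1&s_{10}&s_{11}
\end{array}
\]
Let $\Omega=\HH(x_0,x_1,y_0,y_1,t)$ be the entropy of the whole configuration. Since $\HH(x,t)+\HH(y,t)=\HH(x,\bar x)+\HH(y,\bar y)\le2m$, Lemma~\ref{lem:rectangle} gives
\begin{equation}\label{eq:Omega}
\Omega\ge4V-4m+\HH(t).
\end{equation}
The top left cell is described by the two pairs $L=(x_0,y_0)$ and $\bar L=(\bar x_0,\bar y_0)$. We shall estimate the uncertainty that they leave about the opposite cell, measured by
\[
\Sigma=\sum_{r\in\{x_1,\,y_1,\,\bar x_1,\,\bar y_1\}}\bigl(\HH(r\mid L)+\HH(r\mid\bar L)\bigr).
\]

\section{The entropy inequalities}\label{sec:inequalities}
\subsection{Two estimates for the opposite cell}
\begin{proposition}[Lower estimate]\label{prop:lower}
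We have $\Sigma\ge4\Omega-2V-2h$.
\end{proposition}
\begin{proof}
Let $K$ be $L$ or $\bar L$. Then $\HH(K)=h$ and $\HH(K,t)=V$, and $(K,t,x_1,y_1)$ determines the whole configuration. The variable $\theta=x_1-\bar y_1=\bar x_1-y_1$ is a function of each of the pairs $(x_1,\bar y_1)$ and $(\bar x_1,y_1)$. By subadditivity and \eqref{eq:sub},
\begin{align*}
\sum_r\HH(r\mid K)&\ge\HH(x_1,\bar y_1\mid K)+\HH(\bar x_1,y_1\mid K)\\
&\ge\HH(x_1,y_1,t\mid K)+\HH(\theta\mid K)\\
&\ge(\Omega-h)+\HH(\theta\mid K,t).
\end{align*}
Now $\theta+t=x_1-y_1$, and this difference determines $(x_1,y_1)$. Hence
\[
\HH(\theta\mid K,t)=\HH(x_1,y_1\mid K,t)=\Omega-V.
\]
Add the resulting inequalities for the two choices of $K$.
\end{proof}

\begin{lemma}[Five-cycle bound]\label{lem:pentagon}
Let $r,s,p,q$ be $G$-valued random variables, with $(r,p)$ difference-injective. Then
\[
\HH(r,s,p)+\HH(r,s,q)\le\HH(r,s)+\HH(r-q)+\HH(s-p)+\HH(s-q).
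\]
\end{lemma}
\begin{proof}
Every term, and the hypothesis, depends only on the laws of $(r,s,p)$ and $(r,s,q)$. We may therefore assume that these triples are glued over $(r,s)$. The claim becomes
\[
\HH(r,s,p,q)\le\HH(r-q)+\HH(s-p)+\HH(s-q).
\]
The three differences on the right determine $r-p=(r-q)+(s-p)-(s-q)$. So they determine $r$ and $p$, and then also $s$ and $q$.
\end{proof}

\begin{proposition}[Upper estimate]\label{prop:upper}
We have $\Sigma\le6m+4h_s+4\HH(t^*)-8h$.
\end{proposition}
\begin{proof}
Let $s=x_0+y_0=\bar x_0+\bar y_0$. We apply Lemma~\ref{lem:pentagon} once for each row of the table
\[
\begin{array}{ccc|cc}
r&p&q&s-p&s-q\\\hline
x_1&y_0&\bar y_0&x_0&\bar x_0\\
\bar x_1&\bar y_0&y_0&\bar x_0&x_0\\
y_1&x_0&\bar x_0&y_0&\bar y_0\\
\bar y_1&\bar x_0&x_0&\bar y_0&y_0
\end{array}
\]
In each row, $(r,p)$ is difference-injective and $r-q$ has the law of $t^*$ or $-t^*$. The pairs $(s,p)$ and $(s,q)$ carry the same information as $L$ and $\bar L$, in some order. Using also $\HH(r,s)\le\HH(r)+h_s$, we get
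\[
\HH(r\mid L)+\HH(r\mid\bar L)+2h\le\HH(r)+h_s+\HH(t^*)+\HH(s-p)+\HH(s-q).
\]
The entropies in each of the columns $r$, $s-p$ and $s-q$ add up to $\HH(x)+\HH(y)+\HH(\bar x)+\HH(\bar y)=2m$. Summing over the four rows proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Omega} and Propositions~\ref{prop:lower} and~\ref{prop:upper},
\[
14V-16m+4\HH(t)-2h\le\Sigma\le6m+4h_s+4\HH(t^*)-8h.
\]
By \eqref{eq:choice} we may discard the terms $4\HH(t)$ and $4\HH(t^*)$, leaving $7V+3h\le11m+2h_s$. Since $V=2h-h_s$, this reads
\[
17h\le11m+9h_s.
\]
Lemma~\ref{lem:selector} extends the inequality to arbitrary pairs. The statement about finite sets is Corollary~\ref{cor:projection} below.
\end{proof}

No step divides by an integer, which is why torsion plays no role.

\subsection{Unequal weights}
For Theorem~\ref{thm:asym} we grow an octahedron from two pairs with the same first coordinate. We bound its entropy from above using the pairs in it that have the same sum. The notation of Section~\ref{sec:octahedron} is no longer in force.

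\begin{lemma}[Parallelogram bound]\label{lem:parallelogram}
Suppose that $(x_0,y_0)$ and $(x_1,y_1)$ both have the law of $(X,Y)$ and that $x_0+y_0=x_1+y_1$. Then their joint entropy $J$ satisfies
\[
3J\le\HH(x_0,x_1)+\HH(y_0,y_1)+2m.
\]
\end{lemma}
\begin{proof}
Put $u=x_0-x_1=y_1-y_0$ and $w=x_0-y_1=x_1-y_0$. As $u+w=x_0-y_0$, the pair $(u,w)$ determines all four variables, so $J\le\HH(u)+\HH(w)$. By \eqref{eq:sub},
\[
J+\HH(u)\le\HH(x_0,x_1)+\HH(y_0,y_1),\qquad
J+\HH(w)\le\HH(x_0,y_1)+\HH(x_1,y_0)\le2m.
\]
Add the three inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Glue $(X,Y)$ to itself over $X$ to obtain $(x,y,y')$, of entropy $V=2h-h_x$. Put $s=x+y$ and $t=y-y'$.

\emph{A lower bound for $\HH(t)$.}
Glue $(x,s,y')$ to itself over $(s,y')$, and call the new copy of $x$ by the name $e$. Both $(e,s-e)$ and $(e,y')$ have the law of $(X,Y)$. Since $e-y'=x+t-(s-e)$, the triple $(x,t,s-e)$ determines $(e,y')$, and then $s$. Hence $2V-\HH(s,y')\le h_x+\HH(t)+h_y$, and so
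\begin{equation}\label{eq:tlower}
\HH(t)\ge2V-h_x-2h_y-h_s.
\end{equation}

\emph{The octahedron.}
Apply Lemma~\ref{lem:rectangle} to $(y,s,t)$, and let $\Omega=\HH(y_0,y_1,s_0,s_1,t)$. We have $\HH(y,s,t)=V$, $\HH(y,t)=\HH(y,y')\le2h_y$ and $\HH(s,t)=\HH(s,x+y')\le2h_s$. Together with \eqref{eq:tlower}, this gives
\begin{equation}\label{eq:Omega2}
\Omega\ge6V-h_x-6h_y-5h_s.
\end{equation}

\emph{An upper bound for $\Omega$.}
Set $x_i=s_0-y_i$, $\bar y_i=y_i-t$ and $\bar s_j=s_j-t$. The pairs $(x_i,y_i)$, $i=0,1$, have the law of $(X,Y)$ and the common sum $s_0$. The pairs $(x_i,\bar y_i)$ have the same law and the common sum $\bar s_0$. Let $J=\HH(y_0,y_1,s_0)$ and $\bar J=\HH(\bar y_0,\bar y_1,\bar s_0)$ be the corresponding joint entropies. Revealing $(y_0,y_1,s_0)$, then $\bar s_0$, then $s_1$, we find
\begin{align*}
\Omega&\le J+\HH(\bar s_0\mid x_0,x_1)+\HH(s_1\mid y_0,y_1)\\
&=2J+\bar J-\HH(x_0,x_1)-\HH(y_0,y_1).
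\end{align*}
Here we used that $(y_0,y_1,s_j,t)$ has the same law for $j=0$ and $j=1$. Exchanging barred and unbarred variables gives, in the same way,
\[
\Omega\le2\bar J+J-\HH(x_0,x_1)-\HH(\bar y_0,\bar y_1).
\]
Add these two bounds and apply Lemma~\ref{lem:parallelogram} to $J$ and to $\bar J$. The result is $\Omega\le2m$. By \eqref{eq:Omega2} and $V=2h-h_x$, we conclude that $12h\le9h_x+8h_y+5h_s$. Lemma~\ref{lem:selector} finishes the proof.
\end{proof}

\section{Consequences for projections and progressions}\label{sec:consequences}
\begin{corollary}[Projection inequalities]\label{cor:projection}
For every abelian group $G$ and every finite nonempty $E\subseteq G^2$,
\begin{align*}
|\pi_-(E)|^{17}&\le|\pi_x(E)|^{11}\,|\pi_y(E)|^{11}\,|\pi_+(E)|^{9},\\
|\pi_-(E)|^{12}&\le|\pi_x(E)|^{9}\,|\pi_y(E)|^{8}\,|\pi_+(E)|^{5}.
\end{align*}
In particular, \eqref{eq:projection} holds with $C=31/17$.
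\end{corollary}
\begin{proof}
Choose $(X,Y)$ supported on $E$ so that $X-Y$ is uniform on $\pi_-(E)$. Apply \eqref{eq:main} and \eqref{eq:asym}, bounding each entropy on the right by the logarithm of the size of its range.
\end{proof}

\begin{corollary}[Common differences]
In a set $A$ of $n\ge1$ real numbers, at most $n^{31/17}$ numbers occur as common differences of three-term arithmetic progressions.
\end{corollary}
\begin{proof}
Let $E$ consist of the pairs in $A^2$ whose midpoint lies in $A$. Each of $\pi_x(E)$, $\pi_y(E)$ and $\pi_+(E)$ has at most $n$ elements, while $\pi_-(E)$ contains twice every common difference.
\end{proof}

\section{Comparison with the certificate weights}\label{sec:comparison}
We use only the bounds $a_*>0.7058$, $b_*>0.65$ and $c_*>0.4704$.

\begin{proposition}\label{prop:comparison}
Let $X,Y$ take values in any abelian group. Inequality \eqref{eq:F} holds if $\HH(X+Y)\le\HH(X)$, and also if $\HH(X+Y)\ge1.14\max\{\HH(X),\HH(Y)\}$. In all cases it holds with its right side multiplied by $1.003$.
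\end{proposition}
\begin{proof}
Write $h_x,h_y,h_s$ for the three entropies on the right of \eqref{eq:F}.

Suppose that $h_s\le h_x$. If $h_y\le h_s/10$, then $\HH(X-Y)\le h_y+h_s\le1.1h_s\le a_*h_x+c_*h_s$. If $h_y\ge h_s/10$, then \eqref{eq:main} suffices, because
\[
\Bigl(a_*-\tfrac{11}{17}\Bigr)+\tfrac1{10}\Bigl(b_*-\tfrac{11}{17}\Bigr)>0.05903>\tfrac9{17}-c_*.
\]
If $h_s\ge1.14\max\{h_x,h_y\}$, then \eqref{eq:asym} suffices, because
\[
\Bigl(\tfrac34-a_*\Bigr)+\Bigl(\tfrac23-b_*\Bigr)<0.061<1.14\Bigl(c_*-\tfrac5{12}\Bigr).
\]
In general, add five times \eqref{eq:main}, nine times \eqref{eq:asym}, and twice the trivial bound $\HH(X-Y)\le h_x+h_s$. This gives
\[
195\HH(X-Y)\le138h_x+127h_y+92h_s.
\]
The ratios $138/195$, $127/195$ and $92/195$ are less than $1.003a_*$, $1.003b_*$ and $1.003c_*$, respectively.
\end{proof}

The remaining gap cannot be closed by recombining our inequalities. The values $\HH(X)=\HH(Y)=23$, $\HH(X+Y)=25$ and $\HH(X-Y)=43$ satisfy \eqref{eq:main}, \eqref{eq:asym} and their versions with $X,Y$ exchanged, whereas the right side of \eqref{eq:F} is then $42.94\ldots$. The exponent $C_{3b}$ depends only on bounds in terms of the largest of the three entropies, and for those Theorem~\ref{thm:main} is stronger than \eqref{eq:F}.

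\end{document}
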